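\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\srk}{srk}

\title{Descent of linear subspaces in hypersurfaces via leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective hypersurface of degree $d$ over a perfect field $\k$. Kazhdan and Polishchuk proved, using geometric invariant theory, that a linear subspace of codimension $r$ lying on $X$ over $\ov{\k}$ forces the existence of one of codimension at most $dr$ over $\k$. We derive this theorem, along with its version for several polynomials, from the primitive element theorem and a dimension count. The subspace over $\k$ is obtained by solving a system of linear equations. The argument also determines exactly over which imperfect fields the theorem remains true.
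\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a field and let $f\in\k[x_1,\ldots,x_n]$ be homogeneous of degree $d\ge 2$. We say that $f$ {\it vanishes on} a linear subspace $L\sub\k^n$ if its restriction to $L$ is the zero polynomial, or equivalently, if $f$ lies in the ideal generated by the linear equations of $L$. (Over a finite field this is stronger than vanishing at the points of $L$.) The smallest codimension of such a subspace is the {\it slice rank} $\srk_\k(f)$. In particular, $\srk_\k(0)=0$. Given homogeneous polynomials $f_1,\ldots,f_s$ of degree $d$, we write
$$\srk_\k(f_1,\ldots,f_s)=\min_{c\in\k^s\setminus 0}\srk_\k(c_1f_1+\ldots+c_sf_s).$$

These numbers can drop when $\k$ is replaced by its algebraic closure $\ov{\k}$. The purpose of this note is to give a short proof of the main theorem of Kazhdan and Polishchuk \cite{KP}, which controls the drop.

\medskip

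\noindent
{\bf Theorem A} (\cite[Thm.\ A]{KP}). {\it Let $f,f_1,\ldots,f_s$ be homogeneous polynomials of degree $d\ge 2$ over a perfect field $\k$. Then
$$\srk_\k(f)\le d\cdot\srk_{\ov{\k}}(f),$$
$$\srk_\k(f_1,\ldots,f_s)\le ds\cdot\srk_{\ov{\k}}(f_1,\ldots,f_s).$$}

\medskip

The proof in \cite{KP} compares the slice rank with a symmetric version of Derksen's $G$-rank \cite{Derksen}. It then expresses the $G$-rank through semistability and uses Kempf's rational form of the Hilbert--Mumford criterion \cite{Kempf} to pass from $\ov{\k}$ to $\k$. For tensors, a descent of this kind can be carried out without invariant theory: one minimizes a strictly convex function over weighted flags, shows that the optimal flags are unique, and applies Galois descent to them (see Methawisal \cite[Prop.\ 3.5]{Meth}, who also refers to work of Barez).

Our proof needs no auxiliary rank, no optimization and no Galois group. Instead, we write down the required subspace directly.

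\begin{definition}\label{lead-def}
Let $E=\k(\theta)$ be a finite extension of $\k$, and let $L\sub E^n$ be an $E$-linear subspace. For $j\ge 0$, consider the $\k$-vector space
$$M_j(L):=\{v(t)\in\k[t]^n \ |\ \deg v\le j,\ v(\theta)\in L\}.$$
We denote by $L[j]\sub\k^n$ the subspace formed by the coefficients of $t^j$ in the elements of $M_j(L)$.
\end{definition}

\noindent
{\bf Theorem B}. {\it Let $E=\k(\theta)$ be an extension of degree $m$ of an arbitrary field $\k$, and let $L\sub E^n$ be a subspace of codimension $r$. Set $j=\lceil m/d\rceil-1$. Then
$$\codim L[j]\le \frac{mr}{\lceil m/d\rceil}\le dr,$$
and every homogeneous polynomial of degree $d$ over $\k$ that vanishes on $L$ also vanishes on $L[j]$.}

\medskip

The idea is as follows. If $f$ vanishes on $L$ and $v\in M_j(L)$, then $f(v(t))$ has degree less than $m$ and has $\theta$ as a root, so it is zero. Hence $f$ is zero at the top coefficient of $v$. On the other hand, the requirement $v(\theta)\in L$ imposes only $mr$ linear conditions on the $j+1$ coefficients of $v$, and at most $mr/(j+1)$ of them fall on the top coefficient. To treat several polynomials, we apply the same construction also to the line spanned by $(c_1,\ldots,c_s)$.

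The problem of producing a subspace over $\k$ explicitly from $L$ is raised in \cite{KP}, and the construction of \cite[Thm.\ D]{KP} gives codimension at most $r^{2^{d-1}}$ for $r\ge 2$. Theorem B gives $dr$, at the price of a choice of $\theta$. We do not address the conjecture of \cite{KP} on the intersection of all subspaces of minimal codimension.

Perfectness enters our proof only through the existence of $\theta$. This leads to the following complement, which covers in particular all global and local fields.

\medskip

\noindent
{\bf Corollary C}. {\it Let $\k$ be a field of characteristic $p>0$. The inequalities of Theorem A hold for all homogeneous polynomials of all degrees $d\ge 2$ over $\k$ if and only if $[\k:\k^p]\le p$.}

\medskip

The ingredients of the argument have precedents. Lifting a zero over $\k(\theta)$ to a vector of polynomials and examining the top coefficient is the device behind Springer's theorem on quadratic forms over extensions of odd degree \cite{Springer}. Our choice of a low-degree representative of the line through $(c_1,\ldots,c_s)$ is a polynomial form of the Thue--Siegel lemma. Interpolation was used to compare ranks of tensors under field extensions by Chen and Ye \cite{CY} and by Moshkovitz and Zhu \cite{MZ}; see also \cite{CY2} for linear bounds for the partition rank over infinite perfect fields. The closest argument we know is \cite[Lem.\ 5.2]{Meth}. There, over an algebraically closed field, a dimension count for low-degree polynomial curves through prescribed varieties bounds the codimension of a common zero set. The same paper uses low-degree polynomials in a primitive element in its treatment of the partition rank. What we add is the passage to the increasing chain of subspaces $L[j]$. It turns such a count into a single linear subspace over $\k$, with the constants of Theorem A and with no restriction on the size or the characteristic of $\k$.

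\section{Spaces of leading coefficients}

In Sections \ref{codim-sec} and \ref{vanish-sec} the field $\k$ is arbitrary and $E=\k(\theta)$ has degree $m$ over $\k$.

\subsection{Estimate for the codimension}\label{codim-sec}

\begin{lemma}\label{codim-lem}
Let $L\sub E^n$ be a subspace of codimension $r$. Then for every $j\ge 0$ one has
$$\codim L[j]\le\frac{mr}{j+1}.$$
\end{lemma}

\begin{proof}
The space $M_j(L)$ is the kernel of the $\k$-linear map $v\mapsto v(\theta) \bmod L$ from a space of dimension $(j+1)n$ to the space $E^n/L$, which has dimension $mr$ over $\k$. Hence,
$$\dim M_j(L)\ge (j+1)n-mr.$$
Taking the coefficient of $t^i$ identifies $M_i(L)/M_{i-1}(L)$ with $L[i]$, where $M_{-1}(L)=0$. Since $\theta L\sub L$, multiplication by $t$ maps $M_i(L)$ into $M_{i+1}(L)$, so $L[i]\sub L[i+1]$. Therefore,
$$\dim M_j(L)=\dim L[0]+\ldots+\dim L[j]\le (j+1)\dim L[j].$$
Comparing the two inequalities gives $n-\dim L[j]\le mr/(j+1)$.
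\end{proof}

\subsection{Vanishing on the leading coefficients}\label{vanish-sec}

For a single polynomial, only the case $s=1$, $C=E$, $i=0$ of the next lemma is needed. In this case $C[0]=\k$, and one can take $b=u=1$ in the proof.

\begin{lemma}\label{vanish-lem}
Let $f_1,\ldots,f_s\in\k[x_1,\ldots,x_n]$ be homogeneous of degree $d$. Let $C\sub E^s$ and $L\sub E^n$ be subspaces such that $\sum_\nu c_\nu f_\nu$ vanishes on $L$ for every $c\in C$. If $i,j\ge 0$ and
$$i+dj<m,$$
then $\sum_\nu b_\nu f_\nu$ vanishes on $L[j]$ for every $b\in C[i]$.
\end{lemma}

\begin{proof}
Choose $u=(u_1,\ldots,u_s)\in M_i(C)$ whose coefficient of $t^i$ is $b$. Choose $v_1,\ldots,v_q\in M_j(L)$ whose coefficients of $t^j$ form a basis $w_1,\ldots,w_q$ of $L[j]$. With new variables $y=(y_1,\ldots,y_q)$, set
$$F(y,t):=\sum_{\nu=1}^s u_\nu(t)\,f_\nu\bigl(y_1v_1(t)+\ldots+y_qv_q(t)\bigr)\in\k[y,t].$$
Since $u(\theta)\in C$ and all $v_a(\theta)$ lie in $L$, we have $F(y,\theta)=0$ in $E[y]$. But $\deg_tF\le i+dj<m$, and $1,\theta,\ldots,\theta^{m-1}$ are linearly independent over $\k[y]$. Hence $F=0$. As the $f_\nu$ are homogeneous of degree $d$, the coefficient of $t^{i+dj}$ in $F$ is
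$$\sum_{\nu=1}^s b_\nu f_\nu(y_1w_1+\ldots+y_qw_q).$$
So this polynomial is zero, as required.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
For $j=\lceil m/d\rceil-1$ we have $j+1\ge m/d$ and $dj<m$. Now apply Lemma \ref{codim-lem}, and Lemma \ref{vanish-lem} with $s=1$, $C=E$, $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first inequality is the case $s=1$ of the second. Set $r=\srk_{\ov{\k}}(f_1,\ldots,f_s)$. Over some finite extension $E$ of $\k$ there exist a nonzero vector $c\in E^s$ and a subspace $L\sub E^n$ of codimension $r$ on which $\sum_\nu c_\nu f_\nu$ vanishes. Since $\k$ is perfect, the primitive element theorem gives $E=\k(\theta)$. Set
$$m=[E:\k],\qquad C=E\cdot c,\qquad i=\Bigl\lfloor\frac{m(s-1)}{s}\Bigr\rfloor,\qquad j=\Bigl\lceil\frac{m}{ds}\Bigr\rceil-1.$$
Applying Lemma \ref{codim-lem} to $C\sub E^s$ and to $L\sub E^n$, we get
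$$\codim C[i]\le\frac{m(s-1)}{i+1}<s,\qquad \codim L[j]\le\frac{mr}{j+1}\le dsr.$$
In particular, $C[i]\sub\k^s$ contains a nonzero vector $b$. Since $i\le m-m/s$ and $dj<m/s$, Lemma \ref{vanish-lem} shows that $\sum_\nu b_\nu f_\nu$ vanishes on $L[j]$. Thus $\srk_\k(f_1,\ldots,f_s)\le dsr$.
\end{proof}

\section{Imperfect fields}

Here we use the following theorem of Becker and MacLane \cite{BM}: if $\k$ has characteristic $p>0$ and $[\k:\k^p]\le p$, then every finite extension of $\k$ is generated by one element.

\begin{proof}[Proof of Corollary C]
If $[\k:\k^p]\le p$, this theorem supplies the element $\theta$ in the proof of Theorem A, and the rest of that proof is unchanged.

For the converse we use a standard example. If $[\k:\k^p]>p$, choose $a_1,\ldots,a_{p+1}\in\k$ linearly independent over $\k^p$, and set
$$f=a_1x_1^p+\ldots+a_{p+1}x_{p+1}^p.$$
The only zero of $f$ in $\k^{p+1}$ is the origin, so $\srk_\k(f)=p+1$. Over $\ov{\k}$ the polynomial $f$ is the $p$th power of a nonzero linear form, so $\srk_{\ov{\k}}(f)=1$. Hence the first inequality of Theorem A fails for $d=p$.
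\end{proof}

\end{document}
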